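\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\hu}{\hat u}
\newcommand{\hK}{\hat K}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Mumford--Shah functionals on graphs and their statistical risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

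\begin{abstract}
We study minimizers of graph Mumford--Shah functionals as estimators of a function observed with Gaussian noise at $n$ random points in dimension $d\ge2$. Caroccia, Chambolle and Slep\v{c}ev conjectured that they attain the minimax rate $n^{-1/d}$ over the unit ball of $BV$. We show that, up to logarithmic factors, the best worst-case mean squared error of their functional with exponent $p\geq 1$ is $n^{-(2p-1)/((3p-2)d)}$. The conjecture thus holds for $p=1$ and fails for every $p>1$; the usual quadratic functional has rate $n^{-3/(4d)}$. If the threshold at which edges break is tuned as well, the quadratic rate improves to $n^{-\min\{2/(2d+1),\,8/(9d)\}}$ and no further. Over the unit ball of the Mumford--Shah energy the estimators are minimax optimal up to logarithms. One ingredient is a pair of upper and lower risk bounds valid on any finite graph.
\end{abstract}

\maketitle
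\tableofcontents

\section{Introduction}

A basic task in machine learning and imaging is to remove noise from labels without blurring their discontinuities. The two classical variational tools for this are total variation (TV) regularization and the functional of Mumford and Shah \cite{MS}. The statistical accuracy of the first is well understood. Here we determine that of the second.

Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} adapted the Mumford--Shah functional to point clouds and found the limit of its minimizers as the sample grows and the fidelity weight $\lambda$ stays fixed. That limit is a regularized version of the signal. To recover the signal itself one must let $\lambda\to\infty$. They conjectured \cite[Section 2.3]{CCS} that the minimizers then attain the minimax rate over the unit ball of $BV$, as those of TV do. We settle this conjecture by computing the true rate.

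\medskip
\emph{General graph setting.} Take a graph on $\{1,\dots,n\}$ with symmetric weights $w_{ij}\ge 0$ and noisy labels $y\in\R^n$. Let $\zeta$ be a bounded, concave, nondecreasing function with $\zeta(0)=0$, for example $\min\{s,1\}$ or $\arctan s$. For $a,b>0$ consider
\begin{equation}\label{eq:general}
\sum_{i=1}^n|u_i-y_i|^2+b\sum_{i<j}w_{ij}\,\zeta\Big(\frac ab\,|u_i-u_j|^2\Big).
\end{equation}
Each edge acts as a spring of stiffness proportional to $a$, which can be broken at a price proportional to $b$.

\medskip
\emph{Geometric graph setting.} Let the vertices be points $x_1,\dots,x_n\in\R^d$, let $\eta$ be a kernel, and put $\eta_\e(t)=\e^{-d}\eta(t/\e)$. For $p\ge1$ and $0\le q\le p-1$ consider
\begin{equation}\label{eq:GMS}
\mathcal{GMS}(u):=\frac\lambda n\sum_{i=1}^n|u_i-y_i|^2+\frac1{\e n^2}\sum_{i\ne j}\zeta\Big(\tau\,\e^{1-p+q}\frac{|u_i-u_j|^p}{|x_i-x_j|^q}\Big)\eta_\e(|x_i-x_j|).
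\end{equation}
The functional of \cite{CCS} is the case $\tau=1$. The extra parameter $\tau>0$ moves the threshold at which edges break. We include it to see whether a different balance of bulk and surface energy would do better.

\medskip
The table gives the worst-case mean squared error of the minimizers of \eqref{eq:GMS} under the best tuning, up to logarithmic factors. In every row the minimax rate is $n^{-1/d}$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
signal class & exponents & tuned parameters & rate\\ \hline
$BV$ ball & $p\ge1$ & $\e,\lambda$ \ ($\tau=1$) & $n^{-(2p-1)/((3p-2)d)}$\\
$BV$ ball & $p=2$, $q=0$ & $\e,\lambda,\tau$ & $n^{-\min\{2/(2d+1),\,8/(9d)\}}$\\
Mumford--Shah ball & $p\ge1$ & $\e,\lambda$ \ ($\tau=1$) & $n^{-1/d}$
\end{tabular}
\end{center}

The loss is caused by jumps of low contrast, as the following heuristic for $p=2$, $\tau=1$ shows. Keeping a jump of height $h$ costs about $\lambda^{-1}$ per unit area. Smearing it over the length $\lambda^{-1/2}$ costs about $h^2\lambda^{-1/2}$. So jumps lower than $\lambda^{-1/4}$ are smeared; this is the contrast threshold of Blake and Zisserman \cite{BZ}. A function of unit variation can have such jumps on an area $1/h$, which produces an error $\lambda^{-3/4}$. On the other hand $\lambda$ cannot much exceed $1/\e$, which is at most $n^{1/d}$, or single vertices break away and follow the noise.

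Two points need new arguments.
\begin{itemize}
\item[I.] We need lower bounds for global minimizers of a nonconvex random functional, for all parameter values. When $\tau$ is tuned and $d\ge3$, the energy gained by fitting the noise exceeds the error we want to detect by a power of $n$. We therefore use a competitor that differs from the minimizer only in a thin slab; see Remark \ref{rem:strategy}.
\item[II.] For the same reason, the usual comparison of energies does not give the sharp upper bound. We prove on an arbitrary graph that the contribution of the noise to the risk of \eqref{eq:general} is that of linear Laplacian smoothing; see Theorem \ref{thm:graph}.
\end{itemize}

\emph{Organization.} Section \ref{sec:setting} contains the assumptions and the theorems. Section \ref{sec:prelim} collects estimates on the graph and the noise, and Section \ref{sec:lower} proves the main lower bound. The case $\tau=1$ is completed in Section \ref{sec:tau1}. General graphs are treated in Section \ref{sec:graph}, and the tuned threshold in Section \ref{sec:free}. Two technical lemmas are proved in the appendices.

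\subsection{Related works}
The discrete model \eqref{eq:general} goes back to Geman and Geman \cite{GG} and to Blake and Zisserman \cite{BZ}. Its continuum limits were obtained by Ruf \cite{Ruf} on stochastic lattices and in \cite{CCS} on random geometric graphs, where the nonlocal approximation of Gobbino \cite{Gob} is the starting point. These are $\Gamma$-convergence results and give no rates.

For TV regularization, Mammen and van de Geer \cite{MvdG} proved optimality in one dimension. In dimension $d\ge2$ the rate $n^{-1/d}$, up to logarithms, is due to H\"utter and Rigollet \cite{HR} on grids, with lower bounds by Sadhanala, Wang and Tibshirani \cite{SWT}. Padilla, Sharpnack, Chen and Witten \cite{PSCW} treated neighborhood graphs. Hu, Green and Tibshirani \cite{HGT} established the minimax rate for bounded $BV$ functions under random design. Our Lemma \ref{lem:noise} is a version of the noise estimate behind these upper bounds, and the case $p=1$ follows from it along the same lines.

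For nonconvex penalties, the closest results concern the piecewise constant (Potts) model. Boysen, Kempe, Liebscher, Munk and Wittich \cite{BKLMW} showed that in one dimension it is minimax over $BV$ up to a logarithm. Fan and Guan \cite{FG} proved an oracle inequality for it on any connected graph. Theorem \ref{thm:graph}(ii) is a piecewise smooth counterpart of their inequality, and like it rests on a union bound over sets of broken edges, in the spirit of model selection \cite{BM}. Upper bounds for penalties of SCAD and MCP type appear in \cite{VLKC}. Green, Balakrishnan and Tibshirani \cite{GBT} analyzed Laplacian smoothing on neighborhood graphs; the special role of dimension four below has the same spectral origin as in their work. We know of no earlier determination of the worst-case rate of the piecewise smooth Mumford--Shah estimator in dimension $d\ge2$.

\section{Setting and Main Results}\label{sec:setting}

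\subsection{The regression problem}
Let $d\ge2$ and $\Omega=(0,1)^d$. The points $x_1,\dots,x_n$ are i.i.d.\ with a density $\rho$ on $\Omega$ that is bounded above and below by positive constants. We observe
\[
y_i=f(x_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $\xi_i$ are i.i.d.\ $N(0,\sigma^2)$, independent of the points, and $\sigma>0$ is fixed. With the notation of \cite{AFP}, the two signal classes are
\begin{align*}
\cB_{BV}&:=\{f\in BV(\Omega):\ \|f\|_\infty\le1,\ |Df|(\Omega)\le1\},\\
\cB_{MS}&:=\Big\{f\in SBV(\Omega):\ \|f\|_\infty\le1,\ \int_\Omega|\nabla f|^p\dd x+\cH^{d-1}(S_f)\le1\Big\}.
\end{align*}
We also write $f$ for the vector $(f(x_i))_{i\le n}$, and $\|\cdot\|$ for the Euclidean norm on $\R^n$. The \emph{risk} of an estimator $\hu\in\R^n$ is $n^{-1}\E\|\hu-f\|^2$. On either class, no estimator has worst-case risk below $cn^{-1/d}$ (Lemma \ref{lem:minimax}).

\subsection{The point cloud estimator}
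Fix $p\ge1$ and $q\in[0,p-1]$ with $q<d$. This includes the range $p<d$ in which \eqref{eq:GMS} is introduced in \cite{CCS}. The functions $\zeta,\eta:[0,\infty)\to[0,\infty)$ satisfy:
\begin{itemize}
\item[(A1)] $\zeta$ is concave and nondecreasing, and $\zeta(0)=0$;
\item[(A2)] $0<\zeta'(0)<\infty$ and $\Theta:=\sup\zeta<\infty$;
\item[(B1)] $\eta$ is bounded and nonincreasing, and $\eta(r_0)>0$ for some $r_0\in(0,1]$;
\item[(B2)] $\int_0^\infty(t^d+t^{p-q+d-1})\eta(t)\dd t<\infty$.
\end{itemize}
Positive constants $c,C$ may change from line to line and depend only on $d,p,q,\sigma,\rho,\zeta,\eta$. Statements about point clouds hold for $n$ larger than such a constant. We write $X\gtrapprox X'$ if $X\ge(\log n)^{-C}X'$, and $X\approx X'$ if this holds in both directions.

The radius $\e$ is always assumed \emph{admissible}, meaning that
\[
\underline\e:=(C_0\log n/n)^{1/d}\le\e\le\bar\e,
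\]
where $C_0$ is a large constant and $\bar\e$ a small one. Every sequence of radii allowed in the limit theorem of \cite{CCS} is admissible for large $n$. Let $\hu$ be any measurable choice of a global minimizer of \eqref{eq:GMS}, and set
\[
\cR(\e,\lambda,\tau):=\sup_{f\in\cB_{BV}}\frac1n\E\|\hu-f\|^2 .
\]

\subsection{Main results}
The first theorem answers the conjecture.

\begin{theorem}[Rate over $BV$]\label{thm:main}
Let $\kappa_p=\frac{2p-1}{3p-2}$ and $\lambda_\e=2\e^{-1}(\log n)^{-3}$. Then
\[
\cR(\e,\lambda_\e,1)\le C(\log n)^3\e^{\kappa_p}.
\]
If $p>1$, then $\cR(\e,\lambda,1)\gtrapprox\e^{\kappa_p}$ for every $\lambda>0$. For every $p\ge1$,
\[
\inf_{\e,\lambda}\cR(\e,\lambda,1)\approx n^{-\kappa_p/d}.
\]
In particular the minimax rate is attained up to logarithms if and only if $p=1$.
\end{theorem}

\begin{remark}\label{rem:oracle}
Choosing $\lambda$ from the data does not help. Let $p>1$, $\tau=1$, and $\e\le n^{-\gamma}$ for some fixed $\gamma>0$. The proof gives one $f\in\cB_{BV}$, depending on $n$ and $\e$, such that with probability tending to one $n^{-1}\|\hu-f\|^2\gtrapprox\e^{\kappa_p}$ for all $\lambda>0$ simultaneously.
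\end{remark}

For comparison, averaging the labels over cubes of side $r$ has risk at most $C(r+n^{-1}r^{-d})$ on $\cB_{BV}$, which gives the rate $n^{-1/(d+1)}$. For $p=2$ and $d\ge4$ this is polynomially better than $n^{-3/(4d)}$. On the class defined by its own energy, however, the estimator is optimal.

\begin{theorem}[Rate over the Mumford--Shah ball]\label{thm:MSball}
For $\e=\underline\e$, $\lambda=\lambda_\e$ and $\tau=1$,
\[
\sup_{f\in\cB_{MS}}\frac1n\E\|\hu-f\|^2\le C(\log n)^{3+1/d}\,n^{-1/d}.
\]
\end{theorem}

Tuning the threshold narrows the gap over $BV$ but does not close it.

\begin{theorem}[Tuned threshold]\label{thm:free}
\leavevmode
\begin{itemize}
\item[(i)] If $p>1$, then $\inf_{\e,\lambda,\tau}\cR\gtrapprox n^{-\frac{6p-4}{(7p-5)d}}$, which is polynomially larger than $n^{-1/d}$.
\item[(ii)] Let $p=2$, $q=0$, and $\gamma_d=\min\{\frac2{2d+1},\frac8{9d}\}$. Then $\inf_{\e,\lambda,\tau}\cR\gtrapprox n^{-\gamma_d}$. If moreover $\eta=\mathbf 1_{[0,1]}$ and $\zeta$ is $C^2$ on some interval $[0,s_1]$, then
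\[
\inf_{\e,\lambda,\tau}\cR(\e,\lambda,\tau)\approx n^{-\gamma_d}.
\]
\end{itemize}
\end{theorem}

Part (ii) uses the next result, in which no geometry is assumed. For a pair $e=\{i,j\}$ with $i<j$, let $D_e\in\R^n$ be the vector with $D_eu:=\langle D_e,u\rangle=u_i-u_j$.

\begin{theorem}[General graphs]\label{thm:graph}
Let $n\ge2$, $f\in\R^n$ and $y=f+\xi$ with $\xi\sim N(0,\sigma^2I)$. Let $\zeta$ satisfy (A1), (A2) and $\zeta'(0)=1$. Denote by $\Phi$ the second term of \eqref{eq:general} and by $\hu$ a global minimizer of \eqref{eq:general}. Put
\[
\cL=a\sum_ew_eD_eD_e^T,\qquad S=(I+\cL)^{-1}.
\]
\begin{itemize}
\item[(i)] For all $a,b>0$ we have $\E\|\hu-f\|^2\ge\sigma^2\tr S^2$.
\item[(ii)] Suppose that $w_e\in\{0,1\}$ and that $\zeta$ is $C^2$ on some interval $[0,s_1]$. There is $C_\zeta$, depending only on $\zeta$, such that whenever $b\ge C_\zeta\sigma^2\log(n+a)$,
\[
\E\|\hu-f\|^2\le C_\zeta\Big(\sigma^2\tr S^2+\min_{g\in\R^n}\big\{\|g-f\|^2+\Phi(g)\big\}\Big).
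\]
\end{itemize}
\end{theorem}

Here $\sigma^2\tr S^2$ is the variance of the linear smoother $Sy$, and the minimum is the optimal Mumford--Shah energy for the noiseless signal.

\begin{remark}
The results concern global minimizers, and we have not optimized the logarithmic factors. Radii below $\underline\e$ are not treated. For $p\ne2$ and tuned $\tau$ we do not claim that the lower bound of Theorem \ref{thm:free}(i) is sharp.
\end{remark}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Rescaling}
Let $k=n\e^d$, which is the order of the mean degree. For $e=\{i,j\}$ put $|e|=|x_i-x_j|$, $w_e=\eta(|e|/\e)$ and $\omega_e=(\e/|e|)^q$. Then $\frac n\lambda\mathcal{GMS}(u)$ equals
\begin{equation}\label{eq:F}
F(u):=\|u-y\|^2+\Phi(u),\qquad \Phi(u):=\frac Bk\sum_ew_e\,\zeta\Big(\frac AB\,\omega_e|D_eu|^p\Big),
\end{equation}
where
\[
B=\frac2{\lambda\e},\qquad A=\tau\e^{1-p}B.
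\]
As $\lambda$ and $\tau$ vary, $(A,B)$ ranges over all of $(0,\infty)^2$. For a set $U$ of vertices, $\Phi(u;U)$ denotes the part of the sum with $e\subset U$. By (A1) and (A2),
\begin{equation}\label{eq:zeta}
c\min\{s,1\}\le\zeta(s)\le C\min\{s,1\}.
\end{equation}
Truncation shows that $\|\hu\|_\infty\le\|y\|_\infty$. For any $v\in\R^n$, the inequality $F(\hu)\le F(v)$ reads
\begin{equation}\label{eq:basic}
\|\hu-f\|^2+\Phi(\hu)\le\|v-f\|^2+\Phi(v)+2\langle\xi,\hu-v\rangle .
\end{equation}

\subsection{Cells and typical samples}
Let $L$ be the smallest power of two with $L\ge2\sqrt d/(r_0\e)$. Divide $\Omega$ into $L^d$ cubes of side $1/L$, called \emph{cells}. A \emph{layer} consists of the $L^{d-1}$ cells with a given range of the first coordinate $x^1$. Note that $kL^{d-1}$ is comparable to $n\e$.

A pair $e$ is \emph{short} if its points lie in the same cell or in two cells sharing a face. Short pairs have $|e|\le r_0\e$, so $w_e\ge c$ and $\omega_e\ge1$. Hence
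\begin{equation}\label{eq:short}
\Phi(u;U)\ge\frac ck\sum_{e\subset U\text{ short}}\varphi(|D_eu|),\qquad\varphi(t):=\min\{At^p,B\}.
\end{equation}
We also set $\TV(u;U):=k^{-1}\sum_{e\subset U\text{ short}}|D_eu|$, and omit $U$ when it contains all vertices.

Let $\cG_0$ be the event that every cell contains between $ck$ and $Ck$ points. Let $\cG\subset\cG_0$ be the event that in addition
\[
\Big|\sum_{i\in I}\xi_i\Big|\le C\sqrt{\#I\,\log n}
\]
whenever $I$ is a single vertex or the set of vertices in a dyadic cube of side at least $1/L$. Since $k\ge C_0\log n$, Chernoff's bound and a union bound give $\mathbb P(\cG)\ge1-n^{-2}$ for suitable constants. On $\cG$, for every $f$ with $\|f\|_\infty\le1$,
\[
\|\hu\|_\infty\le\|y\|_\infty\le Y:=C\sqrt{\log n}.
\]

\begin{lemma}\label{lem:sums}
On $\cG_0$, for every vertex $i$, every $s\in\R$ and $\theta\in\{0,p-1-q\}$,
\[
\sum_{e\ni i}w_e\big(1+(|e|/\e)^{p-q}\big)\le Ck,\qquad
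\sum_{e=\{l,l'\}:\ x_l^1\le s<x_{l'}^1}w_e\,(|e|/\e)^\theta\le Cnk\e .
\]
\end{lemma}
\begin{proof}
Group the pairs by the distance $t\in\{0,1,\dots\}$ between the indices of their cells in the maximum norm. Then $c(t-1)_+\le|e|/\e\le C(t+1)$, and at most $C(t+1)^{d-1}$ cells are at distance $t$ from a given cell. A pair in the second sum lies within $t+1$ layers of the hyperplane $\{x^1=s\}$. The two sums are therefore at most
\[
Ck\sum_t(t+1)^{d-1+p-q}\eta(c(t-1)_+)\quad\text{and}\quad Ck^2L^{d-1}\sum_t(t+1)^{d+\theta}\eta(c(t-1)_+).
\]
Both series converge by (B1) and (B2).
\end{proof}

The next lemma is proved in Appendix \ref{app:noise}.

\begin{lemma}\label{lem:noise}
There is $\Lambda=C(\log n)^{3/2}$ such that, on $\cG$,
\[
\langle\xi,u\rangle\le\Lambda\TV(u)+\Lambda\|u\|\qquad\text{for all }u\in\R^n.
\]
\end{lemma}

To use it we must control the total variation by the Mumford--Shah energy.

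\begin{lemma}\label{lem:young}
On $\cG_0$ the following hold for all $\delta>0$ and $u\in\R^n$.
\begin{itemize}
\item[(i)] If $p>1$, then for every $U$,
\[
\TV(u;U)\le C\big(\delta\Phi(u;U)+(\delta A)^{-1/(p-1)}\#U+(\delta B)^{-1}\|u\|^2\big).
\]
\item[(ii)] If $\|u\|_\infty\le Y$, $\delta B\ge2Y$ and $\delta A\ge\e^{1-p}$, then $\TV(u)\le C(\delta\Phi(u)+n\e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider separately the cases $\varphi(t)=At^p$ and $\varphi(t)=B$. In (i) this gives
\[
t\le\delta\varphi(t)+(\delta A)^{-1/(p-1)}+t^2/(\delta B)\qquad\text{for all }t\ge0.
\]
In (ii) it gives $t\le\delta\varphi(t)+\e$ for $0\le t\le2Y$. Now sum over short pairs, using \eqref{eq:short} and the fact that each vertex belongs to at most $Ck$ of them.
\end{proof}

\subsection{The minimax lower bound}
For $\cB_{BV}$ see \cite{HGT}. We give the standard argument in a form that covers both classes and our loss.

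\begin{lemma}\label{lem:minimax}
Every estimator has risk at least $cn^{-1/d}$ at some $f\in\cB_{BV}\cap\cB_{MS}$.
\end{lemma}
\begin{proof}
Take $\lfloor n^{1-1/d}/(2d)\rfloor$ disjoint cubes $Q_l\subset\Omega$ of side $n^{-1/d}$. Let $f=\sum_l\theta_l\mathbf 1_{Q_l}$ with independent fair bits $\theta_l$. The total perimeter of the cubes is at most $1$, so $f$ lies in both classes. With probability at least $c$, the cube $Q_l$ contains exactly one sample point. The data then carry only one observation $\theta_l+\xi_i$ of $\theta_l$, and the Bayes squared error at that point is a positive constant depending on $\sigma$. Sum over $l$ and divide by $n$.
\end{proof}

\section{The lower bound on the risk}\label{sec:lower}

Throughout this section $p>1$. We prove the following bound, valid for all values of the parameters.

\begin{proposition}\label{prop:lower}
If $B\le1$, then $\cR\ge c$. For all $A,B>0$,
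\begin{equation}\label{eq:lower}
\cR\gtrapprox\min\big\{\e A^{1/(3p-2)},\,\e^{2/3}\big\}+(1+A)^{-2/(p-1)} .
\end{equation}
\end{proposition}

\subsection{Weak regularization}

\begin{lemma}\label{lem:weak}
\leavevmode
\begin{itemize}
\item[(i)] With probability tending to one, $\|\hu-f\|^2\ge cn$ for all $A>0$, all $B\le1$ and all $f$.
\item[(ii)] For all $A,B>0$, the risk at $f=0$ is at least $c(1+A)^{-2/(p-1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Replace the single value $\hu_i$ by $y_i$. On $\cG_0$, minimality and Lemma \ref{lem:sums} give
\[
|\hu_i-y_i|^2\le\frac{B\Theta}k\sum_{e\ni i}w_e\le C.
\]
So $\|\hu-f\|^2\ge\sum_i(|\xi_i|-C)_+^2$, and the law of large numbers applies.

(ii) Use \eqref{eq:basic} with $v_i=t\operatorname{sign}\xi_i$, where $t>0$. This gives
\[
2\|\xi\|\,\|\hu\|\ge2t\sum_i|\xi_i|-nt^2-\Phi(v).
\]
Since $q<d$, we have $\E\sum_ew_e\omega_e\le Cnk$, so $\E\Phi(v)\le CnAt^p$. Take $t=c(1+A)^{-1/(p-1)}$ with $c$ small, and take expectations. The Cauchy--Schwarz inequality yields $\sqrt n\,(\E\|\hu\|^2)^{1/2}\ge cnt$.
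\end{proof}

\subsection{Stripes of low contrast}
Let $N\ge1$ be an integer with $2N^3\le L$, and set
\begin{equation}\label{eq:param}
H=(\log n)^{3p+1},\qquad m=N^2,\qquad h=\frac1{N\sqrt H},\qquad T=\min\{B,\,Ah^pm^{1-p}\}.
\end{equation}
Split the first $2Nm$ layers into $2N$ consecutive stripes of $m$ layers each. Let $f_N=h$ on the first, third, \dots, $(2N-1)$-th stripe, and $f_N=0$ elsewhere. Since $|Df_N|(\Omega)\le2Nh\le1$, we have $f_N\in\cB_{BV}$. Since $mh^2=1/H$, on $\cG_0$ we have $\|f_N\|^2\le Cn\e N/H$. Let $U_0$ be the set of vertices in the $2N$ stripes.

\begin{proposition}\label{prop:stripes}
There are constants $N_0$ and $c_1>0$ with the following property. Let $f=f_N$ with $N\ge N_0$, and suppose that
\begin{equation}\label{eq:AB}
B\ge1,\qquad A\ge Hm^{p-1}h^{-p}=H^{1+p/2}N^{3p-2}.
\end{equation}
Then on $\cG$ every minimizer satisfies $\|\hu-f\|^2>c_1n\e N/H$.
\end{proposition}

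We first show that any function close to the stripes has a large energy.

\begin{lemma}\label{lem:cost}
There is $c_1>0$ such that, on $\cG_0$, the inequality $\|u-f_N\|^2\le c_1n\e N/H$ implies $\Phi(u;U_0)\ge cn\e NT$.
\end{lemma}
\begin{proof}
Choose uniformly one of the $NmL^{d-1}$ cells on which $f_N=h$. Consider this cell and the $m$ cells following it in the first coordinate direction, and pick a vertex in each, uniformly and independently. This gives a random path of $m$ short pairs inside $U_0$, starting where $f_N=h$ and ending where $f_N=0$.

Call a vertex $i$ bad if $|u_i-f_N(x_i)|>h/3$. There are at most $9c_1n\e Nm$ bad vertices. A given vertex is an endpoint of the path with probability at most $C/(n\e Nm)$. So for $c_1$ small, with probability at least $1/2$ neither endpoint is bad, and then $\sum|D_eu|\ge h/3$ along the path. In that case either some pair on the path has $\varphi(|D_eu|)=B$, or H\"older's inequality gives $\sum\varphi(|D_eu|)\ge A(h/3)^pm^{1-p}$. The expectation of $\sum\varphi(|D_eu|)$ along the path is therefore at least $cT$.

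A given short pair lies on the path with probability at most
\[
\frac m{NmL^{d-1}}\cdot\frac C{k^2}\le\frac C{n\e Nk}.
\]
By \eqref{eq:short}, the same expectation is at most $C\Phi(u;U_0)/(n\e N)$.
\end{proof}

\begin{remark}\label{rem:strategy}
By Lemma \ref{lem:cost}, reproducing the stripes costs much more than $\|f_N\|^2$, which is the price of ignoring them. Comparing $\hu$ with $0$ would bring in the noise from all of $\Omega$. Instead we erase $\hu$ only in a slab around the stripes, and join it to its old values by truncating at a barrier. Unlike multiplication by a cutoff, truncation creates no difference larger than those of $\hu$ or of the barrier, so no convexity is needed.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:stripes}]
Let $c_1$ be as in Lemma \ref{lem:cost}, and suppose that $\|\hu-f\|^2\le c_1n\e N/H$. Then $\|\hu\|^2\le Cn\e N/H$. By \eqref{eq:AB} we have $T\ge1$. Write $p'=p/(p-1)$.

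\medskip\noindent
\textbf{Step one:} \textit{choice of the slab.} Put $W=\e m(Y/h)^{p'}$ and $J=\lceil\log_2n\rceil$. For $0\le j\le J$ define
\[
s_j=\frac{2Nm}L+j\Big(W+\frac2L\Big),\qquad U_j=\{i:x_i^1\le s_j\},\qquad I_j=\Phi(\hu;U_j).
\]
We allow $s_j>1$. Lemma \ref{lem:cost} gives $I_0\ge cn\e NT\ge c\sqrt n$, while $I_J\le F(0)\le nY^2$. We claim that
\begin{equation}\label{eq:doubling}
I_{j+1}\le2I_j\qquad\text{for some }j<J.
\end{equation}
Otherwise $I_J\ge nI_0\ge cn^{3/2}$, which is impossible. Fix such a $j$, and note that
\begin{equation}\label{eq:volume}
I_j\ge cn\e NT,\qquad \#U_{j+1}\le Cns_J\le Cn\e NmJ(Y/h)^{p'}.
\end{equation}

\medskip\noindent
\textbf{Step two:} \textit{the competitor.} We construct a barrier $g_i=G(x_i^1)$, where $G$ is nondecreasing, equals $0$ on $(-\infty,s_j]$ and equals $Y$ on $[s_j+W,\infty)$, such that
\begin{equation}\label{eq:barrier}
\Phi(g)\le Cn\e T.
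\end{equation}
If $T=B$, take $G=Y\mathbf 1_{(s_j,\infty)}$ and apply Lemma \ref{lem:sums} with $\theta=0$. Otherwise let $G$ be affine on $[s_j,s_j+W]$. Then $|D_eg|\le Y|e|/W$, and $|D_eg|$ is the integral of $G'$ between the first coordinates of the two points. By \eqref{eq:zeta} and Lemma \ref{lem:sums} with $\theta=p-1-q$,
\[
\Phi(g)\le\frac{CA}k\Big(\frac{Y\e}W\Big)^{p-1}\sum_ew_e\Big(\frac{|e|}\e\Big)^{p-1-q}|D_eg|
\le CA\Big(\frac{Y\e}W\Big)^{p-1}Yn\e=Cn\e Ah^pm^{1-p}.
\]
This proves \eqref{eq:barrier}.

Define $v_i=\max\{-g_i,\min\{\hu_i,g_i\}\}$. Then $v=0$ on $U_j$, and $v_i=\hu_i$ when $x_i^1\ge s_j+W$. Both $|v_i|$ and $|\hu_i-v_i|$ are at most $|\hu_i|$. Moreover $|D_ev|\le\max\{|D_e\hu|,|D_eg|\}$ for every $e$. Since $\zeta$ is nondecreasing,
\[
\Phi(v)\le\Phi(\hu)-I_j+\Phi(g),\qquad\Phi(v;U_{j+1})\le I_{j+1}+\Phi(g).
\]
Since $f$ vanishes outside $U_j$, we also have $\|v-f\|^2\le\|f\|^2+\|\hu-f\|^2$. Substituting into \eqref{eq:basic} gives
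\begin{equation}\label{eq:compare}
I_j\le\|f\|^2+\Phi(g)+2\langle\xi,\hu-v\rangle .
\end{equation}

\medskip\noindent
\textbf{Step three:} \textit{the noise term.} Every short pair that meets the support of $\hu-v$ is contained in $U_{j+1}$. So Lemma \ref{lem:noise} gives
\[
\langle\xi,\hu-v\rangle\le\Lambda\TV(\hu;U_{j+1})+\Lambda\TV(v;U_{j+1})+\Lambda\|\hu\|.
\]
Apply Lemma \ref{lem:young}(i) to $\hu$ and to $v$, with $\delta=c_2/\Lambda$ and $c_2$ a small constant. Using \eqref{eq:doubling} and $B\ge1$, we get
\[
2\langle\xi,\hu-v\rangle\le\tfrac12I_j+\Phi(g)+C\Lambda^{p'}A^{-1/(p-1)}\#U_{j+1}+C\Lambda^2\|\hu\|^2+\Lambda^2 .
\]
By \eqref{eq:AB} and \eqref{eq:volume}, the third term is at most
\[
C(\Lambda Y)^{p'}JH^{-1/(p-1)}\,n\e N\le C(\log n)^{-2/(p-1)}\,n\e N .
\]
The last two terms and $\|f\|^2$ are also $o(n\e N)$, because $\Lambda^2=o(H)$ and $n\e\ge\sqrt n$. All these bounds are uniform in $\e,A,B,N$. Inserting them into \eqref{eq:compare}, together with \eqref{eq:volume} and \eqref{eq:barrier}, we obtain
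\[
cNT\le CT+o(N).
\]
Since $T\ge1$, this is a contradiction when $N\ge N_0$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Lemma \ref{lem:weak} handles $B\le1$ and gives the second term of \eqref{eq:lower}. If $A<H^{1+p/2}N_0^{3p-2}$, it gives $\cR\gtrapprox1$, and we are done.

In the remaining case let $N$ be the largest integer satisfying $2N^3\le L$ and \eqref{eq:AB}. We may assume $\bar\e$ so small that $L\ge2N_0^3$. Then $N\ge N_0$ and $N\gtrapprox\min\{A^{1/(3p-2)},\e^{-1/3}\}$. Proposition \ref{prop:stripes} gives $\cR\ge c\e N/H$.
\end{proof}

\section{Proof of the rates for $\tau=1$ (Theorems \ref{thm:main} and \ref{thm:MSball})}\label{sec:tau1}

\subsection{Approximation}
Part (i) of the next lemma is a form of Gobbino's pointwise estimate \cite{Gob}. Part (ii) shows that the stripes are essentially the worst signals in $\cB_{BV}$.

\begin{lemma}\label{lem:approx}
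Let $A,B>0$.
\begin{itemize}
\item[(i)] For $g\in SBV(\Omega)$,
\[
\E\Phi(g)\le Cn\Big(A\e^p\int_\Omega|\nabla g|^p\dd x+B\e\,\cH^{d-1}(S_g)\Big).
\]
\item[(ii)] For $f\in\cB_{BV}$ and $h,r\in(0,1]$ there is $g\in SBV(\Omega)$ with $\|g\|_\infty\le3$ and
\[
\E\big[\|g-f\|^2+\Phi(g)\big]\le Cn\big(hr+B\e/h+A\e^p(h/r)^{p-1}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $z\in\R^d\setminus\{0\}$. The points $x\in\Omega\cap(\Omega-z)$ for which the segment $[x,x+z]$ meets $S_g$ have measure at most $|z|\cH^{d-1}(S_g)$. For almost all other $x$, the slicing theorem for $SBV$ functions \cite[Section 3.11]{AFP} gives $|g(x+z)-g(x)|^p\le|z|^p\int_0^1|\nabla g(x+tz)|^p\dd t$. Hence, by \eqref{eq:zeta},
\[
\E\Phi(g)\le\frac{Cn^2}k\int_{\R^d}\eta\Big(\frac{|z|}\e\Big)\Big(B|z|\cH^{d-1}(S_g)+A\e^q|z|^{p-q}\int_\Omega|\nabla g|^p\dd x\Big)\dd z .
\]
The claim follows from (B2).

(ii) For $\theta\in(0,1)$ let $f_1=h\lfloor f/h+\theta\rfloor$. By the coarea formula the average of $|Df_1|(\Omega)$ over $\theta$ is $|Df|(\Omega)$. Fix $\theta$ with $|Df_1|(\Omega)\le1$. Then $f_1\in SBV(\Omega)$, $\nabla f_1=0$ and $\cH^{d-1}(S_{f_1})\le1/h$.

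The remainder $f_2=f-f_1$ satisfies $|f_2|\le h$ and $|Df_2|(\Omega)\le2$. Extend it by reflection and mollify at scale $r$. The resulting function $g_2$ satisfies
\[
|g_2|\le h,\qquad\|g_2-f_2\|_{L^1}\le Cr,\qquad\|\nabla g_2\|_{L^1}\le C,\qquad\|\nabla g_2\|_{L^\infty}\le Ch/r .
\]
For $g=f_1+g_2$ we obtain $\|g-f\|_{L^2}^2\le Chr$, $\int|\nabla g|^p\le C(h/r)^{p-1}$ and $\cH^{d-1}(S_g)\le1/h$. Now apply (i).
\end{proof}

\subsection{The upper bounds}
Let $\tau=1$ and $\lambda=\lambda_\e$, so that $B=(\log n)^3$ and $A=\e^{1-p}B$. Let $\|f\|_\infty\le1$, and let $g$ be a fixed function with $\|g\|_\infty\le3$.

On $\cG$, Lemma \ref{lem:young}(ii) applies to $\hu$ and $g$ with $\delta=c/\Lambda$, since $\Lambda Y=o(B)$. For $c$ small, it combines with Lemma \ref{lem:noise} to give
\[
2\langle\xi,\hu-g\rangle\le\Phi(\hu)+\Phi(g)+C\Lambda n\e+2\Lambda\|\hu-f\|+2\Lambda\|g-f\|.
\]
By \eqref{eq:basic} with $v=g$, it follows that on $\cG$
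\[
\|\hu-f\|^2\le C\big(\|g-f\|^2+\Phi(g)+\Lambda n\e+\Lambda^2\big).
\]
Outside $\cG$ we use $\|\hu-f\|^2\le n(2+\|\xi\|_\infty)^2$. By the Cauchy--Schwarz inequality this contributes at most $C\log n$ to the expectation. Therefore
\begin{equation}\label{eq:upper}
\frac1n\E\|\hu-f\|^2\le\frac Cn\E\big[\|g-f\|^2+\Phi(g)\big]+C\Lambda\e .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:MSball}]
Take $g=f$ in \eqref{eq:upper}. Since $A\e^p=B\e$, Lemma \ref{lem:approx}(i) bounds the risk by $CB\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:oracle}]
For the upper bound, take $g$ from Lemma \ref{lem:approx}(ii) with
\[
h=\e^{(p-1)/(3p-2)},\qquad r=\e^{p/(3p-2)}.
\]
Then $hr=\e/h=\e(h/r)^{p-1}=\e^{\kappa_p}$, and \eqref{eq:upper} bounds the risk by $CB\e^{\kappa_p}$.

For the lower bound let $p>1$. If $B\le1$, Proposition \ref{prop:lower} gives $\cR\ge c$. If $B>1$, then $A\ge\e^{1-p}$. As $\kappa_p\ge2/3$, \eqref{eq:lower} gives $\cR\gtrapprox\e^{1-(p-1)/(3p-2)}=\e^{\kappa_p}$. The formula for the infimum follows by taking $\e=\underline\e$. When $p=1$ its lower bound is Lemma \ref{lem:minimax}.

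For Remark \ref{rem:oracle}, let $N$ be the largest integer with $H^{1+p/2}N^{3p-2}\le\e^{1-p}$. For large $n$ we have $N\ge N_0$, $2N^3\le L$ and $\e N/H\gtrapprox\e^{\kappa_p}$. Neither $f_N$ nor $\cG$ depends on $\lambda$. Proposition \ref{prop:stripes} covers all $\lambda$ with $B\ge1$, and Lemma \ref{lem:weak}(i) covers the rest.
\end{proof}

\section{Proof of the bounds on general graphs (Theorem \ref{thm:graph})}\label{sec:graph}

In this section $F$ denotes the functional \eqref{eq:general}, and constants depend only on $\zeta$. Put
\[
\phi(t)=b\,\zeta(at^2/b),\qquad\psi(t)=at^2-\phi(t).
\]
The function $s\mapsto s-\zeta(s)$ is convex and nondecreasing, so $\psi$ is convex.

\subsection{The lower bound}
Let $\cE(y)=\min F$ and $\Psi(u)=\sum_ew_e\psi(D_eu)$. Substituting $u=Sy+v$ and completing the square gives
\[
\cE(y)=y^T(I-S)y-2V(y),\qquad 2V(y):=\sup_{v\in\R^n}\big\{\Psi(Sy+v)-v^T(I+\cL)v\big\}.
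\]
The function $V$ is convex, being a supremum of convex functions. It has at most quadratic growth because $0\le\cE(y)\le\|y\|^2$. Wherever $\cE$ is differentiable, every minimizer satisfies $\nabla\cE(y)=2(y-\hu)$. Hence $\hu=Sy+\nabla V(y)$ for almost every $y$.

The function $V_\sigma(f)=\E V(f+\xi)$ is smooth and convex. Gaussian integration by parts gives
\[
M:=\sigma^{-2}\,\E\big[(\hu-f)\xi^T\big]=S+\nabla^2V_\sigma(f)\ge S
\]
in the order of symmetric matrices. By Bessel's inequality for the orthonormal variables $\xi_j/\sigma$, and monotonicity of eigenvalues,
\[
\E\|\hu-f\|^2\ge\sigma^2\sum_{i,j}M_{ij}^2=\sigma^2\tr M^2\ge\sigma^2\tr S^2 .
\]
This proves (i).\qed

\subsection{The upper bound}
We use two standard facts \cite[Theorems 3.20 and 5.6]{BLM}. If $G:\R^n\to\R$ is $\ell$-Lipschitz, then
\[
\operatorname{Var}G(\xi)\le\sigma^2\,\E\|\nabla G(\xi)\|^2,\qquad
\mathbb P\big(G(\xi)-\E G(\xi)>\ell\sigma\sqrt{2s}\big)\le e^{-s}.
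\]
Below, edges are the pairs with $w_e=1$, and $K$ denotes a set of edges.

\medskip\noindent
\textbf{Step one:} \textit{a family of convex problems.} With $s=at^2/b$, we have $\phi''(t)=2a(\zeta'(s)+2s\zeta''(s))$ for $s<s_1$. So there is $s_0\in(0,s_1/2)$, depending only on $\zeta$, such that $a\le\phi''\le2a$ for $s\le2s_0$. Take an even continuous function $\chi(t)\in[0,1]$ that equals $1$ for $s\le s_0$ and $0$ for $s\ge2s_0$. Define $\tilde\phi$ by $\tilde\phi(0)=\tilde\phi'(0)=0$ and $\tilde\phi''=2a-\chi\psi''$. Then $(\tilde\phi-\phi)''=(1-\chi)\psi''\ge0$ in the sense of distributions. Thus $\tilde\phi$ is even and $C^2$, and
\[
a\le\tilde\phi''\le2a,\qquad\phi(t)\le\tilde\phi(t)\le at^2,\qquad\tilde\phi(t)=\phi(t)\ \text{ if }at^2\le s_0b .
\]

Let $\cE_K(y)$ be the minimum value, and $P_K(y)$ the minimizer, of
\[
F_K(u;y)=\|u-y\|^2+\sum_{e\notin K}\tilde\phi(D_eu).
\]
Strong convexity gives
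\begin{equation}\label{eq:strong}
F_K(u;y)\ge\cE_K(y)+\|u-P_K(y)\|^2 .
\end{equation}
The map $P_K$ is odd and $C^1$, and $\nabla\cE_K(y)=2(y-P_K(y))$. Its Jacobian is $(I+M_y)^{-1}$, where
\[
M_y=\frac12\sum_{e\notin K}\tilde\phi''(D_eP_K(y))D_eD_e^T,\qquad\tfrac12\cL_K\le M_y\le\cL_K:=a\sum_{e\notin K}D_eD_e^T .
\]
Put $S_K=(I+\cL_K)^{-1}$ and $Q_y=I-(I+M_y)^{-1}$. Then $\nabla^2\cE_K=2Q_y$ and $\frac12(I-S_K)\le Q_y\le I-S_K\le I$. Define
\[
\beta_K=f^T(I-S_K)f=\min_g\big\{\|g-f\|^2+g^T\cL_Kg\big\},\qquad X_K=\langle\nabla\cE_K(\xi),f\rangle .
\]
We have $\|Q_yf\|^2\le f^TQ_yf\le\beta_K$ for every $y$. Taylor's formula along the segment from $\xi$ to $f+\xi$ therefore gives
\begin{gather}
\tfrac12\beta_K\le\cE_K(f+\xi)-\cE_K(\xi)-X_K\le\beta_K,\label{eq:taylor}\\
\|P_K(f+\xi)-f-P_K(\xi)\|^2\le\beta_K.\label{eq:bias}
\end{gather}
Also, $X_K$ is an odd, $2\sqrt{\beta_K}$-Lipschitz function of $\xi$.

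\medskip\noindent
\textbf{Step two:} \textit{the gain from cutting edges in pure noise.} Let $\Gamma_K=\cE_\emptyset(\xi)-\cE_K(\xi)$. Applying \eqref{eq:strong} at $u=P_\emptyset(\xi)$, and using $F_K\le F_\emptyset$, we get
\begin{equation}\label{eq:gain}
\|P_K(\xi)-P_\emptyset(\xi)\|^2\le\Gamma_K .
\end{equation}
Since $\nabla\Gamma_K=2(P_K(\xi)-P_\emptyset(\xi))$, it follows that $\sqrt{\Gamma_K}$ is a $1$-Lipschitz function of $\xi$.

To bound its mean, give the edges of $K$ the weight $t\in[0,1]$ in $F_\emptyset(\cdot\,;\xi)$, and let $P^t(\xi)$ be the minimizer. Differentiating the minimum value in $t$ yields
\[
\Gamma_K=\int_0^1\sum_{e\in K}\tilde\phi(D_eP^t(\xi))\dd t\le a\int_0^1\sum_{e\in K}|D_eP^t(\xi)|^2\dd t .
\]
For $e\in K$, the function $\xi\mapsto D_eP^t(\xi)$ is odd. Its gradient has the form $(I+M)^{-1}D_e$ with $M\ge\frac{ta}2D_eD_e^T$. The squared norm of this gradient is at most $D_e^T(I+M)^{-1}D_e\le2/(1+ta)$. The variance inequality now gives
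\[
\E\Gamma_K\le2\sigma^2\,\#K\,\log(1+a).
\]

Apply the concentration inequality to $\sqrt{\Gamma_K}$ and to $\pm X_K$, with $s=3\#K\log n+z$ and $z\ge0$. At most $n^{2j}$ sets $K$ have $j$ elements. So with probability at least $1-6e^{-z}$, simultaneously for all $K$,
\[
\sqrt{\Gamma_K}\le\sqrt{\E\Gamma_K}+\sigma\sqrt{2s},\qquad|X_K|\le2\sigma\sqrt{2s\beta_K}.
\]
Hence there is a random variable $Z\ge0$ with $\E Z\le6$ such that, for all $K$,
\begin{equation}\label{eq:uniform}
\Gamma_K+|X_K|\le\tfrac14\beta_K+C\sigma^2\big(\#K\log(n+a)+Z\big).
\end{equation}

\medskip\noindent
\textbf{Step three:} \textit{conclusion.} Let $\hK=\{e:a|D_e\hu|^2>s_0b\}$. For any $K$, \eqref{eq:strong} and the properties of $\tilde\phi$ give
\[
\cE_{\hK}(y)+\|\hu-P_{\hK}(y)\|^2+\zeta(s_0)b\,\#\hK\le F(\hu)\le F(P_K(y))\le\cE_K(y)+\Theta b\,\#K .
\]
Subtract $\cE_\emptyset(\xi)$ and use \eqref{eq:taylor} on both sides. Since $\Gamma_K\ge0$,
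\[
\tfrac12\beta_{\hK}+X_{\hK}-\Gamma_{\hK}+\|\hu-P_{\hK}(y)\|^2+\zeta(s_0)b\,\#\hK\le\beta_K+X_K+\Theta b\,\#K .
\]
If $C_\zeta$ is large, \eqref{eq:uniform} turns this into
\[
\beta_{\hK}+\Gamma_{\hK}+\|\hu-P_{\hK}(y)\|^2\le C(\beta_K+b\,\#K+\sigma^2Z).
\]
Now write
\[
\hu-f=\big(\hu-P_{\hK}(y)\big)+\big(P_{\hK}(y)-f-P_{\hK}(\xi)\big)+\big(P_{\hK}(\xi)-P_\emptyset(\xi)\big)+P_\emptyset(\xi).
\]
The second and third terms are controlled by \eqref{eq:bias} and \eqref{eq:gain}. The last is odd in $\xi$, so the variance inequality gives
\[
\E\|P_\emptyset(\xi)\|^2\le\sigma^2\tr(I+\tfrac12\cL)^{-2}\le4\sigma^2\tr S^2 .
\]
Since $S$ fixes the constant vectors, $\tr S^2\ge1$. Thus, for every fixed $K$,
\[
\E\|\hu-f\|^2\le C(\beta_K+b\,\#K+\sigma^2\tr S^2).
\]
Given $g\in\R^n$, choose $K=\{e:a|D_eg|^2>b\}$. Then $\beta_K+b\,\#K\le\|g-f\|^2+\Phi(g)/\zeta(1)$. This proves (ii).\qed

\section{Proof of the rates for a tuned threshold (Theorem \ref{thm:free})}\label{sec:free}

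Since $\tau$ is free, we may rescale the argument of $\zeta$ and assume $\zeta'(0)=1$. For $p=2$ and $q=0$, the functional \eqref{eq:F} is \eqref{eq:general} with $a=A/k$ and $b=B/k$. Let $S$ be the corresponding matrix from Theorem \ref{thm:graph}, and put $d_*=\min\{d,4\}$. The following spectral estimate is proved in Appendix \ref{app:trace}.

\begin{lemma}\label{lem:trace}
Let $p=2$, $q=0$ and $1\le A\le\e^{-4/3}$. On $\cG_0$,
\[
c\,\e^{-d}A^{-d/2}\le\tr S^2\le1+CnA^{-d_*/2}\log n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:free}]
(i) Let $\nu=\frac{6p-4}{7p-5}\in(\frac23,1)$. If $A^{1/(3p-2)}\ge\e^{\nu-1}$, the first term of \eqref{eq:lower} is at least $\e^\nu$. Otherwise $A\le\e^{-\nu(p-1)/2}$, and the second term is at least $c\e^\nu$. Finally, $\e\ge n^{-1/d}$.

(ii) Part (i) gives $\cR\gtrapprox n^{-8/(9d)}$. We show that also $\cR\gtrapprox n^{-2/(2d+1)}$. If $A<1$ or $A>\e^{-4/3}$, then \eqref{eq:lower} gives $\cR\gtrapprox\e^{2/3}\ge n^{-2/(3d)}$, which suffices. Otherwise \eqref{eq:lower} gives $\cR\gtrapprox\e A^{1/4}$. Theorem \ref{thm:graph}(i), applied conditionally on the points, and Lemma \ref{lem:trace} give $\cR\ge cn^{-1}\e^{-d}A^{-d/2}$. Multiplying these bounds,
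\[
\cR^{2d+1}\gtrapprox(\e A^{1/4})^{2d}\cdot n^{-1}\e^{-d}A^{-d/2}=\e^d/n\ge n^{-2}.
\]

For the upper bound take
\[
\e=\underline\e,\qquad B=(\log n)^3,\qquad A=\e^{-4/(2d_*+1)}.
\]
Then $b=(\log n)^2/C_0$ and $a\le n$, so Theorem \ref{thm:graph}(ii) applies conditionally on the points. Bound the trace by Lemma \ref{lem:trace} on $\cG_0$, and by $n$ outside $\cG_0$. Bound the minimum by Lemma \ref{lem:approx}(ii) with $h=A^{-1/4}$ and $r=\e\sqrt A\le1$. We obtain
\[
\cR\le C\big(n^{-1}+A^{-d_*/2}\log n+B\e A^{1/4}\big)\le C(\log n)^3\,\e^{2d_*/(2d_*+1)} .
\]
Since $2d_*/(d(2d_*+1))=\gamma_d$, the proof is complete.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}

For a cell $\alpha$, let $\bar u_\alpha$ be the mean of $u$ over its points. For a dyadic cube $Q$ made of cells, let $\bar u_Q$ be the unweighted mean of the $\bar u_\alpha$ with $\alpha\subset Q$. Write $\alpha\sim\alpha'$ for cells sharing a face, and $\alpha(i)$ for the cell containing $x_i$. Let $r\in\{1,2\}$. On $\cG_0$, Jensen's inequality gives
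\begin{equation}\label{eq:cells}
\sum_i|u_i-\bar u_{\alpha(i)}|^r+k\sum_{\alpha\sim\alpha'}|\bar u_\alpha-\bar u_{\alpha'}|^r\le\frac Ck\sum_{e\text{ short}}|D_eu|^r .
\end{equation}
If $Q$ consists of $m^d$ cells, the Poincar\'e inequality on the grid reads
\begin{equation}\label{eq:poincare}
\sum_{\alpha\subset Q}|\bar u_\alpha-\bar u_Q|^r\le Cm^r\sum_{\alpha\sim\alpha',\ \alpha,\alpha'\subset Q}|\bar u_\alpha-\bar u_{\alpha'}|^r .
\end{equation}

Let $\xi(Q)=\sum_{x_i\in Q}\xi_i$, and let $Q'$ be the dyadic parent of $Q$. Telescoping gives
\[
\langle\xi,u\rangle=\sum_i\xi_i(u_i-\bar u_{\alpha(i)})+\sum_{Q\ne\Omega}\xi(Q)(\bar u_Q-\bar u_{Q'})+\xi(\Omega)\bar u_\Omega .
\]
On $\cG$, the first sum is at most $C\sqrt{\log n}\,\TV(u)$ by \eqref{eq:cells}. The last term is at most $C\sqrt{\log n}\,\|u\|$, since $|\bar u_\Omega|\le C\|u\|/\sqrt n$.

In the middle sum, consider the cubes $Q$ whose parent has $m^d$ cells. For these, $|\xi(Q)|\le C\sqrt{km^d\log n}$. By \eqref{eq:poincare} and \eqref{eq:cells} with $r=1$,
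\[
\sum_Q|\bar u_Q-\bar u_{Q'}|\le Cm^{1-d}\,\TV(u)/k .
\]
As $d\ge2$ and $k\ge1$, these cubes contribute at most $C\sqrt{\log n}\,\TV(u)$. There are at most $C\log n$ values of $m$.\qed

\section{Proof of Lemma \ref{lem:trace}}\label{app:trace}

Here $u^T\cL u=\frac Ak\sum_ew_e|D_eu|^2$. Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $\cL$, so that $\tr S^2=\sum_j(1+\mu_j)^{-2}$.

For the lower bound, choose a power of two $m\in[4\sqrt A,8\sqrt A)$. Then $m\le L$ if $\bar\e$ is small. For each of the $(L/m)^d$ dyadic cubes $Q$ with $m^d$ cells, put $\chi_Q(x)=\frac Lm\operatorname{dist}(x,\R^d\setminus Q)$. This function is at least $1/4$ on the concentric cube of half the side, so $\|\chi_Q\|^2\ge ckm^d$. It is $L/m$-Lipschitz, so Lemma \ref{lem:sums} gives
\[
\chi_Q^T\cL\chi_Q\le CAkm^{d-2}\le Ckm^d.
\]
The supports of the $\chi_Q$ are disjoint, and each pair $e$ meets at most two of them. Hence $u^T\cL u\le C\|u\|^2$ on their span. By the min-max principle, $(L/m)^d$ eigenvalues are at most $C$. This gives $\tr S^2\ge c\e^{-d}A^{-d/2}$.

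For the upper bound, let $m\le L$ be any power of two. Suppose that $\bar u_Q=0$ for all dyadic cubes $Q$ with $m^d$ cells. Then \eqref{eq:cells} and \eqref{eq:poincare} with $r=2$ give $\|u\|^2\le Cm^2A^{-1}u^T\cL u$. Thus $\mu_j\ge cA/m^2$ for $j>(L/m)^d$. Grouping the indices dyadically,
\[
\tr S^2\le1+CnA^{-2}+C\sum_{m=2,4,\dots,L}\Big(\frac Lm\Big)^d\min\Big\{1,\frac{m^4}{A^2}\Big\}.
\]
The minimum is at most $(m^2/A)^{d_*/2}$. So each of the $O(\log n)$ summands is at most $L^dA^{-d_*/2}\le CnA^{-d_*/2}$. Since also $A^{-2}\le A^{-d_*/2}$, the lemma follows.\qed

\end{document}
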